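\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{theoremmain}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\title[Dicritical foliations with constant semimodule]{Optimal bounds for dicritical foliations with constant semimodule of differential values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A totally dicritical foliation has a one-parameter family of equisingular invariant branches. When these branches are cusps, Corral, Gómez-Martínez and Senovilla-Sanz proved that they share their semimodule of differential values if the divisorial value of the foliation is small enough. We prove such a bound for branches with any number of Puiseux pairs, and we determine the optimal bound for every cusp. The general bound is attained for each number of Puiseux pairs. Already for two pairs, the optimal bound of an individual branch is not determined by its semimodule.
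\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A non-invariant exceptional divisor of a foliation in $(\CC^2,0)$ gives rise to a one-parameter family of separatrices. The topological type does not change along this family, whereas the analytic type may. This paper deals with the question of when the semimodule of differential values remains constant.

Let $C$ be a singular branch in $(\CC^2,0)$ with characteristic exponents $\beta_0,\dots,\beta_g$ and semigroup $\Gamma=\langle\bar\beta_0,\dots,\bar\beta_g\rangle$. It is a \emph{cusp} if $g=1$, and then we write $(\beta_0,\beta_1)=(n,m)$. If $\gamma$ is a primitive parametrization of $C$ and $\eta$ is a 1-form with $\gamma^*\eta=\alpha(t)dt$, we put $\nu_C(\eta)=\ord_t\alpha+1$. The finite values of $\nu_C$ form a $\Gamma$-semimodule $\Lambda_C$, on which the analytic classification of branches is built \cite{Zar,HH}. Its minimal generators $\lambda_{-1}<\lambda_0<\dots<\lambda_s$ are called its \emph{basis}, and 1-forms $\omega_{-1},\dots,\omega_s$ with $\nu_C(\omega_i)=\lambda_i$ are a \emph{minimal standard basis} for $C$. We denote by
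$$\phi=c(\Lambda_C)-1$$
the greatest integer which is not in $\Lambda_C$.

Let $\pi$ be the minimal embedded resolution of $C$, and let $E$ be the exceptional component met by the strict transform of $C$. A foliation $\FF$, given by a saturated 1-form $\omega_\FF$, is \emph{totally $E$-dicritical} if at every point of $E$ the foliation $\pi^*\FF$ is regular, is transverse to $E$ and has normal crossings with $\pi^{-1}(0)$. Its leaves through the free points of $E$ project to a family $\Curv_E(\FF)$ of branches. As in \cite{CGS}, we call $\FF$ \emph{$\Lambda$-constant} if all these branches have the same semimodule. When $C\in\Curv_E(\FF)$, we say that $\FF$ has the \emph{total transversality property} if, for some minimal standard basis, none of the jacobian curves $\omega_i\wedge\omega_\FF=0$ has a strict transform which meets $E$.

Writing $\nu_E$ for the divisorial value, we define
$$
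T(C)=\min\left\{\nu_E(\omega_\FF)\ :\ \begin{array}{l}\FF\text{ is totally $E$-dicritical, }C\in\Curv_E(\FF),\\ \FF\text{ is not $\Lambda$-constant}\end{array}\right\},
$$
with $T(C)=\infty$ if there is no such foliation. Thus $\nu_E(\omega_\FF)<T(C)$ is the best bound on the divisorial value which forces $\FF$ to be $\Lambda$-constant.

\medskip
The known results on this question concern cusps. Gómez-Martínez \cite{Gom} gave a transversality condition under which the Zariski invariant is constant in $\Curv_E(\FF)$. Cano, Corral and Senovilla-Sanz \cite{CCS23,CCS26} attached to $\Lambda_C$ a list of \emph{critical values} $t_i,\tilde t_i$, and found a $\Lambda$-constant foliation with divisorial value $t_{s+1}$. The closest work is that of Corral, Gómez-Martínez and Senovilla-Sanz \cite[Theorems 2 and 3]{CGS}. They prove that $\nu_E(\omega_\FF)<t_{s+1}+\tilde t_{s+1}-t_s$ implies total transversality, and that total transversality together with $\nu_E(\omega_\FF)<t_{s+1}+n+m$ implies that $\FF$ is $\Lambda$-constant. Hence, for a cusp,
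\begin{equation}\label{eq:CGS}
T(C)\ \geq\ t_{s+1}+\min\{\tilde t_{s+1}-t_s,\ n+m\}.
\end{equation}
For $g\geq2$, the semimodule of a branch has been studied by means of dicritical 1-forms \cite{CHH,FR} and of semiroots \cite{Abr}, but we know of no previous bound for $T(C)$.

\medskip
Our first result removes the restriction to cusps. Put $n_g=\gcd(\beta_0,\dots,\beta_{g-1})$ and
$$
N=n_g\bar\beta_g,\qquad K=\beta_0+\beta_g,\qquad b(\FF)=N+K-\nu_E(\omega_\FF).
$$

\begin{theoremmain}\label{th:1}
Let $C$ be any singular branch, and let $\FF$ be a totally $E$-dicritical foliation with $C\in\Curv_E(\FF)$.
\begin{itemize}
\item[(a)] The semimodules of the curves in $\Curv_E(\FF)$ have the same elements smaller than $b(\FF)$.
\item[(b)] If $\lambda_s<b(\FF)$, then $\FF$ has the total transversality property.
\item[(c)] If $\FF$ has the total transversality property and $\phi<b(\FF)$, then $\FF$ is $\Lambda$-constant.
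\end{itemize}
Consequently,
\begin{equation}\label{eq:bound}
T(C)\ \geq\ N+K-\max\{\lambda_s,\phi\}.
\end{equation}
Moreover, there is such a foliation with $\nu_E(\omega_\FF)=N-\phi$. This is the least possible divisorial value, and the foliation is $\Lambda$-constant.
\end{theoremmain}

For a cusp, statements (b) and (c) are Theorems 2 and 3 of \cite{CGS}, and \eqref{eq:bound} is \eqref{eq:CGS} (see Remark~\ref{rm:dictionary}). Statement (a) needs no transversality hypothesis.

The second result computes $T(C)$ for every cusp. Let $\psi$ be the greatest integer such that $\psi\notin\Lambda_C$ and $\phi-\psi\notin\Gamma$. For a cusp we have $\phi-\psi=\tilde t_{s+1}-t_{s+1}$, and this number differs from $n+m$ because it is not in $\Gamma$.

\begin{theoremmain}\label{th:2}
Let $C$ be a cusp.
\begin{itemize}
\item[(a)] If $\phi-\psi>n+m$, then
$$T(C)=nm+n+m-\phi=t_{s+1}+n+m.$$
\item[(b)] If $\phi-\psi<n+m$, then every foliation with the total transversality property is $\Lambda$-constant, whatever its divisorial value. In this case $T(C)=\infty$ if $s=0$, and for $s\geq1$
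$$T(C)=nm+n+m-\lambda_s=t_{s+1}+\tilde t_{s+1}-t_s.$$
\end{itemize}
\end{theoremmain}

The value of $T(C)$ can be asymptotically twice the bound \eqref{eq:CGS} (Example~\ref{ex:twice}). The first assertion of (b) is stated in \cite[Section 9]{CGS} under an additional reachability hypothesis, which the argument given there does not really need; our proof is different. It is also shown in \cite[Section 8]{CGS}, for one cusp with $(n,m)=(4,9)$, that total transversality can fail at the value $t_{s+1}+\tilde t_{s+1}-t_s$.

One may ask whether \eqref{eq:bound} can be increased when $g\geq2$, and whether Theorem~\ref{th:2} extends to a formula for $T(C)$ in terms of $\Gamma$ and $\Lambda_C$. In general both answers are negative.

\begin{theoremmain}\label{th:3}
\begin{itemize}
\item[(a)] For every $g\geq2$ there is a branch $C$ with $g$ Puiseux pairs for which \eqref{eq:bound} is an equality.
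\item[(b)] There are two branches $C^0$ and $C^1$ with two Puiseux pairs, the same semigroup and the same semimodule of differential values, such that $T(C^1)<T(C^0)$.
\end{itemize}
\end{theoremmain}

We do not compute $T(C)$ for each individual branch with $g\geq2$; by (b), this would require finer analytic invariants.

The proofs rest on two observations. Up to a shift which is the same for all $D\in\Curv_E(\FF)$, the semimodule $\Lambda_D$ is the set of values on $D$ of a single ideal, generated by the coefficients of $\omega_\FF$. On the other hand, a function of divisorial value smaller than $N$ cannot distinguish between the curves $D$. These facts are proved in Sections~\ref{sec:values} and~\ref{sec:foliations}. Sections~\ref{sec:semimodules}, \ref{sec:cusps} and~\ref{sec:several} contain the proofs of the three theorems, and a combinatorial lemma is left to the appendix.

\section{Divisorial and differential values}\label{sec:values}

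We write $\OO=\CC\{x,y\}$, with maximal ideal $\mm$, and $\Omega^1$ for the module of holomorphic 1-forms. For a branch $D$ we denote by $f_D$ a reduced equation, by $\OO_D\subset\CC\{t\}$ its local ring, and by $\nu_D(h)$ the order in $t$ of $h|_D$. We put $f=f_C$.

If $I\not\subset(f_D)$ is an ideal, $\nu_D(I)$ is the set of finite values of its elements, and $\Gamma_D=\nu_D(\OO)$. Cancelling leading terms successively, one obtains
\begin{equation}\label{eq:colength}
\dim_\CC\OO/(I,f_D)=\sharp\,(\Gamma_D\smallsetminus\nu_D(I)).
\end{equation}
In the same way, if $\nu_D(I)$ contains all the elements of $\Gamma_D$ which are at least $j$, then $I\OO_D$ contains all the elements of $\OO_D$ of order at least $j$.

The divisor $E$ meets the rest of $\pi^{-1}(0)$ at two \emph{corners}, and its other points are called \emph{free}. Let $\Curv(E)$ be the set of branches whose strict transform is smooth and transverse to $E$ at a free point. All of them have semigroup $\Gamma$. Let $u=0$ be a local equation of $E$ at a free point. The divisorial value $\nu_E(h)$ of a function is the order of $h\circ\pi$ in $u$. The divisorial value of a differential form $\eta$ is the greatest $\ell$ such that $u^{-\ell}\pi^*\eta$ is logarithmic along $E$. We put $\OO_{\geq j}=\{h\in\OO:\nu_E(h)\geq j\}$ and $\OO_{>j}=\OO_{\geq j+1}$.

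We shall use the following classical facts \cite{Cas,FJ,Zar}. For $D\in\Curv(E)$ and $j\in\mathbb Z$,
\begin{equation}\label{eq:classical}
\nu_E(f_D)=N,\qquad \nu_E(dx\wedge dy)=K,\qquad j\in\Gamma\iff N-K-j\notin\Gamma.
\end{equation}
In particular the conductor of $\Gamma$ is $c(\Gamma)=N-K+1$. If $H'$ and $D'$ are the strict transforms of $h=0$ and $D$, then
\begin{equation}\label{eq:noether}
\nu_D(h)=\nu_E(h)+H'\cdot D'.
\end{equation}

We choose the coordinates so that $\nu_C(x)=\beta_0$. We also choose functions $q_0=x,q_1,\dots,q_g$ with $\nu_C(q_i)=\bar\beta_i$, and we write $q=q_g$. A \emph{monomial} will be a product of the $q_i$.

\begin{Lemma}\label{lem:basic}
Let $h\in\OO$ and $D\in\Curv(E)$.
\begin{itemize}
\item[(i)] If $\nu_E(h)<N$, the strict transform of $h=0$ does not meet $E$.
\item[(ii)] We have $\min\{\nu_D(h),N\}=\min\{\nu_E(h),N\}$. If $h$ is a monomial, then $\nu_D(h)=\nu_E(h)$.
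\item[(iii)] For every $L$ we can write $h=h_1+h_2+h_3f_D$, where $h_1$ is a finite linear combination of monomials of value at least $\nu_D(h)$, $h_2\in\mm^L$ and $h_3\in\OO$. In particular, $\nu_D(h)\geq j$ implies $h\in\OO_{\geq j}+(f_D)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Suppose that the strict transform $Z'$ of a branch $Z$ of $h=0$ meets $E$. Take $D_0\in\Curv(E)$ whose strict transform is disjoint from $Z'$. Since $f_{D_0}\circ\pi$ vanishes to order $N$ along $E$, equality \eqref{eq:noether} gives
$$\nu_E(h)\geq\nu_E(f_Z)=\nu_{D_0}(f_Z)=\nu_Z(f_{D_0})\geq N\,(Z'\cdot E)\geq N.$$
This proves (i). Statement (ii) follows from (i), \eqref{eq:noether} and $\bar\beta_i<N$.

For (iii), cancel the leading terms of $h|_D$ one after another with monomials. After finitely many steps the remainder lies in $\mm^L\OO_D$, because this ideal contains all series of sufficiently high order.
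\end{proof}

\begin{Lemma}\label{lem:logbasis}
Put $z=q^{\beta_0}/x^{\bar\beta_g}$. At every point of $E$, the forms $dx/x$ and $dz/z$ are a basis of the logarithmic 1-forms along $\pi^{-1}(0)$, and $dz/z$ restricts to a generator of the 1-forms on $E$ with logarithmic poles at the corners. Moreover, the derivative $q_y$ satisfies $\nu_E(q_y)=\beta_0+\bar\beta_g-K$.
\end{Lemma}
\begin{proof}
Let us see that $z|_E$ is not constant. By Lemma~\ref{lem:basic}(ii), another choice of $q$ only multiplies $z|_E$ by a constant. So we may take for $q$ the minimal polynomial of the Puiseux series of $C$ truncated before the exponent $\beta_g$. Add to this truncation a term $ct^{\beta_g}$ with $c\neq0$, where $x=t^{\beta_0}$. We get a curve in $\Curv(E)$ on which the leading coefficient of $q$ is proportional to $c$, and the assertion follows.

By Lemma~\ref{lem:basic}(i), near $E$ the functions $x$ and $q$ vanish only on $\pi^{-1}(0)$. Hence both forms are logarithmic, and $z|_E$ is a non-zero power of a coordinate of $E$ with its zero and its pole at the corners. This gives the claim on the restriction of $dz/z$. Since the residues of $dx/x$ and $dz/z$ along $E$ are $\beta_0$ and $0$, the two forms are a basis. Their product $\beta_0q_y\,dx\wedge dy/(xq)$ therefore has divisorial value zero.
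\end{proof}

\section{Foliations with a prescribed invariant branch}\label{sec:foliations}

To a 1-form $\omega=P\,dx+Q\,dy$ we attach the vector field $X_\omega=Q\,\partial_x-P\,\partial_y$ and the ideal $I(\omega)=(P,Q)$. We define $J(\eta,\omega)$ by $\eta\wedge\omega=J(\eta,\omega)\,dx\wedge dy$. Then
$$J(\eta,\omega)=\eta(X_\omega),\qquad I(\omega)=\{J(\eta,\omega):\eta\in\Omega^1\}.$$

Let $\Omega^1(D)$ be the module of 1-forms whose pull-back to the branch $D$ is zero. If $\omega\in\Omega^1(D)$, the restriction of $X_\omega$ to $D$ has the form $a(t)\,t\partial_t$. We call $\kappa_D(\omega)=\ord_ta$ the \emph{order} of $\omega$ along $D$. If it is finite, then
\begin{equation}\label{eq:shift}
\nu_D(J(\eta,\omega))=\nu_D(\eta)+\kappa_D(\omega),\qquad \nu_D(I(\omega))=\Lambda_D+\kappa_D(\omega).
\end{equation}
Together with the next lemma, this is a version of the jacobian formula of \cite{Gom} and \cite[Section 4]{CGS}.

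\begin{Lemma}\label{lem:order}
If $\FF$ is totally $E$-dicritical and $D\in\Curv_E(\FF)$, then
$$\kappa_D(\omega_\FF)=\nu_E(\omega_\FF)-K=N-b(\FF).$$
\end{Lemma}
\begin{proof}
At the point where the strict transform of $D$ meets $E$, take coordinates $(u,v)$ such that $E=\{u=0\}$ and $\pi^*\FF$ is $dv=0$. Up to units, $\pi^*\omega_\FF=u^{\nu_E(\omega_\FF)}dv$ and $\pi^*(dx\wedge dy)=u^{K-1}du\wedge dv$. The form $\omega_\FF$ is the contraction of $dx\wedge dy$ with $X_{\omega_\FF}$. Hence this vector field lifts to a unit times $u^{\nu_E(\omega_\FF)-K}\,u\partial_u$.
\end{proof}

\subsection{Orders and Saito bases}
Let $\Delta$ be the set of finite orders along $C$ of the elements of $\Omega^1(C)$. The next lemma is the symmetry between logarithmic residues and differential values, due to Pol \cite{Pol}. We recall a proof in our normalization.

\begin{Lemma}\label{lem:duality}
An integer $k$ belongs to $\Delta$ if and only if $N-K-k\notin\Lambda_C$.
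\end{Lemma}
\begin{proof}
The form $\vartheta=\gamma^*(dx/f_y)$ has a pole of order $c(\Gamma)$. A meromorphic germ $h(t)$ lies in $\OO_C$ if and only if $\Res(hh'\vartheta)=0$ for all $h'\in\OO_C$ \cite[Chapter IV]{Ser}.

A meromorphic vector field $\delta=a(t)\,t\partial_t$ is the restriction of some $X_\omega$, with $\omega\in\Omega^1(C)$, if and only if $\eta(\delta)\in\OO_C$ for all $\eta\in\Omega^1$. Put $r=\vartheta(\delta)$. Since $\eta(\delta)\vartheta=r\gamma^*\eta$, the condition is that $\Res(r\gamma^*\eta)=0$ for all $\eta$. If $\ord_ta=k$, the order of $r$ is $-\ell$, where $\ell=N-K-k$.

If $\ell\in\Lambda_C$, no function $r$ of order $-\ell$ satisfies the condition. If $\ell\leq0$, the function $t^{-\ell}$ does. Finally, let $\ell\geq1$ and $\ell\notin\Lambda_C$. There is a linear form on $\CC\{t\}dt/t^\ell\CC\{t\}dt$ which vanishes on $\gamma^*\Omega^1$ and not on $t^{\ell-1}dt$. It is the residue pairing with a Laurent polynomial $r$ of order $-\ell$.
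\end{proof}

Put
$$\kappa_1=\min\Delta=N-K-\phi,\qquad \kappa_2=\min\big(\Delta\smallsetminus(\kappa_1+\Gamma)\big)=N-K-\psi.$$
The second set is not empty. Otherwise Lemma~\ref{lem:duality} and \eqref{eq:classical} would give $\Lambda_C=\Gamma-\kappa_1$, whereas both $\beta_0$ and $\beta_1$ are in the basis of $\Lambda_C$. Note that $\kappa_1\geq0$, since $\Gamma\smallsetminus\{0\}\subset\Lambda_C$. From now on, $\eta_1$ and $\eta_2$ are elements of $\Omega^1(C)$ of orders $\kappa_1$ and $\kappa_2$.

By Saito's theorem \cite{Sai}, the module $\Omega^1(C)$ is free of rank two, and the wedge product of the elements of a basis is a unit times $f\,dx\wedge dy$.

\begin{Lemma}\label{lem:saito}
The forms $\eta_1,\eta_2$ are a basis of $\Omega^1(C)$. If $\omega=A\eta_1+B\eta_2$ has finite order along $C$, then:
\begin{itemize}
\item[(i)] $I(\omega)\cap(f)=\{J(\theta,\omega):\theta\in\Omega^1(C)\}=f\cdot(A,B)$.
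\item[(ii)] $f\in I(\omega)$ if and only if $A$ or $B$ is a unit, and in this case $\kappa_C(\omega)\leq\kappa_2$.
\item[(iii)] If $A$ and $B$ are coprime, then $\omega$ is saturated.
\end{itemize}
\end{Lemma}
\begin{proof}
Every element of $\Omega^1(C)$ is the sum of a multiple of $\eta_1$ and a form of order at least $\kappa_2$. Hence no element of $\mm\,\Omega^1(C)$ has order $\kappa_1$ or $\kappa_2$. So $\eta_1$ and $\eta_2$ are linearly independent modulo $\mm\,\Omega^1(C)$, and they are a basis.

In (i), the first equality follows from \eqref{eq:shift} and the second from Saito's theorem. This also gives the equivalence in (ii). The order of $\omega$ is $\kappa_1$ if $A$ is a unit, and it is $\min\{\nu_C(A)+\kappa_1,\kappa_2\}$ if $B$ is a unit. Finally, if $\omega=h\omega'$, then $f$ does not divide $h$. Hence $\omega'\in\Omega^1(C)$, and $h$ divides $A$ and $B$.
\end{proof}

\subsection{A criterion of total dicriticalness}
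Consider the 1-form
$$\zeta=\beta_0\,x\,dq-\bar\beta_g\,q\,dx=xq\,\frac{dz}{z}.$$

\begin{Lemma}\label{lem:dicritical}
Let $\omega$ be a saturated 1-form. Assume that for some integer $\kappa<N-\bar\beta_g$ we have
$$\nu_E(J(dx,\omega))=\kappa+\beta_0,\qquad \nu_E(J(\zeta,\omega))>\kappa+\beta_0+\bar\beta_g.$$
Then $\omega=0$ is totally $E$-dicritical and $\nu_E(\omega)=\kappa+K$. The assumption holds with $\kappa=\kappa_C(\omega)$ whenever $\omega\in\Omega^1(C)$ and $\kappa_C(\omega)<N-\beta_0-\bar\beta_g$.
\end{Lemma}
\begin{proof}
Put $X=X_\omega$. By hypothesis, the function $\rho=xX(q)/(qX(x))$ restricts to the constant $\bar\beta_g/\beta_0$ on $E$. In particular, $X(x)$ and $X(q)$ have divisorial values $\kappa+\beta_0$ and $\kappa+\bar\beta_g$, both smaller than $N$. By Lemma~\ref{lem:basic}(i), the divisor of $\rho$ near $E$ is supported on the two components adjacent to $E$. As $\rho|_E$ has no zeros or poles, $\rho$ is holomorphic near $E$.

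The vector field $Y=xX/X(x)$ satisfies $Y(x)/x=1$ and $Y(z)/z=\beta_0\rho-\bar\beta_g$, and the last function vanishes on $E$. By Lemma~\ref{lem:logbasis}, $Y$ is holomorphic and logarithmic near $E$. Take coordinates $(u,v)$ at a point of $E$ such that $E=\{u=0\}$ and, at a corner, the other component is $v=0$. Write $Y=\alpha_1u\partial_u+\alpha_2\partial$, where $\partial=\partial_v$ at a free point and $\partial=v\partial_v$ at a corner. On $E$ we get $\alpha_2=0$ and then $\alpha_1=1/\beta_0$. Thus $Y/u$ is holomorphic, transverse to $E$ and tangent to the adjacent components. So the foliation is totally $E$-dicritical. Its order along the curves of the family is $\kappa$, and Lemma~\ref{lem:order} gives $\nu_E(\omega)$.

The last assertion follows from \eqref{eq:shift} and Lemma~\ref{lem:basic}(ii), because $\nu_C(\zeta)>\beta_0+\bar\beta_g$.
\end{proof}

It is known that $\eta_1=0$ has infinitely many separatrices; see \cite[Section 2]{CFH}, where this is attributed to Genzmer. We need a more precise statement.

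\begin{Proposition}\label{prop:minimal}
The form $\eta_1$ defines a totally $E$-dicritical foliation $\FF_1$, and $\nu_E(\eta_1)=N-\phi$.
\end{Proposition}
\begin{proof}
Put $k=N-\beta_0-\bar\beta_g$. By Lemmas~\ref{lem:saito}(iii) and~\ref{lem:dicritical}, it is enough to prove that $\kappa_1<k$. We have
$$J(dx,\eta_1)J(dq,\eta_2)-J(dx,\eta_2)J(dq,\eta_1)=q_y\,J(\eta_1,\eta_2).$$
The divisorial value of the right-hand side is $\beta_0+\bar\beta_g-K+N$. If $\kappa_1\geq k$, then \eqref{eq:shift} and Lemma~\ref{lem:basic}(ii) show that the value of the left-hand side is at least $2k+\beta_0+\bar\beta_g$. This gives $N+K\leq2\beta_0+2\bar\beta_g$, which is impossible since $N\geq2\bar\beta_g$ and $K>2\beta_0$.
\end{proof}

\section{Semimodules of the invariant branches}\label{sec:semimodules}

In this section $\FF$ is a totally $E$-dicritical foliation with $C\in\Curv_E(\FF)$. We write
$$\omega=\omega_\FF=A\eta_1+B\eta_2,\qquad I=I(\omega),\qquad b=b(\FF),\qquad \kappa=N-b.$$
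By \eqref{eq:shift} and Lemma~\ref{lem:order},
\begin{equation}\label{eq:ideal}
\nu_D(I)=\Lambda_D+\kappa\qquad\text{for all }D\in\Curv_E(\FF).
\end{equation}

Fix a minimal standard basis for $C$ and an integer $L$. Cancelling leading terms on $C$, as in Lemma~\ref{lem:basic}(iii), we can write any $\eta\in\Omega^1$ as
\begin{equation}\label{eq:expansion}
\eta=\eta'+\theta+\eta'',\qquad \theta\in\Omega^1(C),\quad \eta''\in\mm^L\Omega^1.
\end{equation}
Here $\eta'$ is a finite, possibly empty, linear combination of forms $h\omega_i$ with $h$ a monomial, whose values on $C$ are pairwise distinct and at least $\nu_C(\eta)$.

\begin{Proposition}\label{prop:gain}
Assume that $\FF$ has the total transversality property, and put $e=\min\{\nu_E(A),\nu_E(B)\}$. For every $D\in\Curv_E(\FF)$ we have $\Lambda_C\subset\Lambda_D$, and the elements of $\Lambda_D\smallsetminus\Lambda_C$ are at least $b+e$. In particular, $\FF$ is $\Lambda$-constant if $b+e>\phi$.
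\end{Proposition}
\begin{proof}
Take a minimal standard basis for which transversality holds. By \eqref{eq:noether} and \eqref{eq:shift}, the value $\nu_D(\omega_i)=\nu_E(J(\omega_i,\omega))-\kappa$ does not depend on $D$. So it equals $\lambda_i$, and $\Lambda_C\subset\Lambda_D$.

Write a form $\eta$ as in \eqref{eq:expansion}, with $L\geq b+e$. The terms of $\eta'$ have the same values on $D$ as on $C$, so $\nu_D(\eta')\in\Lambda_C\cup\{\infty\}$. By Lemma~\ref{lem:saito}(i), we have $\nu_D(\theta)\geq N+e-\kappa=b+e$. Hence $\nu_D(\eta)<b+e$ implies $\nu_D(\eta)=\nu_D(\eta')\in\Lambda_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
For any 1-form $\eta$ and any $D\in\Curv_E(\FF)$, equality \eqref{eq:shift} and Lemma~\ref{lem:basic}(ii) give
$$\min\{\nu_D(\eta),b\}=\min\{\nu_E(J(\eta,\omega)),N\}-\kappa.$$
The right-hand side does not depend on $D$, which proves (a).

If $\lambda_s<b$, then $\nu_E(J(\omega_i,\omega))\leq\lambda_i+\kappa<N$ for all $i$, and Lemma~\ref{lem:basic}(i) gives (b). Statement (c) is contained in Proposition~\ref{prop:gain}, and \eqref{eq:bound} follows from (b) and (c).

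We always have $\nu_E(\omega)=\kappa+K\geq\kappa_1+K=N-\phi$, and equality holds for the foliation of Proposition~\ref{prop:minimal}. When equality holds, $b=\phi+K$. Since $\lambda_s-\beta_0\notin\Lambda_C$, we have $\lambda_s\leq\phi+\beta_0<b$. So (b) and (c) apply.
\end{proof}

\begin{Remark}
If $\nu_E(\omega)=\nu_E(A\eta_1)$, the condition $b+e>\phi$ becomes $\nu_E(A)-\nu_E(B)<K$. Thus Proposition~\ref{prop:gain} also extends to all branches the criterion of this form given for cusps in \cite[Section 9]{CGS}.
\end{Remark}

When $\omega$ is part of a basis of $\Omega^1(C)$, we can give conditions which are necessary as well as sufficient.

\begin{Proposition}\label{prop:generator}
Assume that $B$ is a unit.
\begin{itemize}
\item[(i)] We have $b\in\Lambda_D$ for every $D\in\Curv_E(\FF)$ different from $C$.
\item[(ii)] Assume also that $\FF$ has the total transversality property. Then $\Lambda_D=\Lambda_C$ if and only if $f_D\in I$.
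\item[(iii)] If moreover $2\kappa<N$, then $\FF$ is $\Lambda$-constant if and only if $I$ contains the equations of all the curves in $\Curv_E(\FF_1)$.
\end{itemize}
\end{Proposition}
\begin{proof}
The function $J(\eta_1,\omega)$ is a unit times $f$. Hence $f\in I$, and $\nu_D(\eta_1)=N-\kappa=b$ for $D\neq C$. This proves (i).

In (ii) we have $\Lambda_C\subset\Lambda_D$. So \eqref{eq:colength} and \eqref{eq:ideal} give
$$\sharp\,(\Lambda_D\smallsetminus\Lambda_C)=\dim_\CC\OO/I-\dim_\CC\OO/(I,f_D).$$

For (iii), take $D\neq C$ in $\Curv_E(\FF)$, and let $D_1\in\Curv_E(\FF_1)$ be the curve through the same point of $E$. By (ii), it suffices to show that $f_D\in I$ if and only if $f_{D_1}\in I$. In suitable coordinates centered at that point we have, up to units, $\pi^*\eta_1=u^{N-\phi}dv$ and $f_{D_1}\circ\pi=u^Nv$. From $\nu_D(\eta_1)=N-\kappa$ we see that $v$ vanishes on $D$ to order $\phi-\kappa$. Hence
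$$\nu_D(f_{D_1})=N+\phi-\kappa>\max\{N,\ \phi+\kappa\}.$$
By Lemma~\ref{lem:basic}(iii), $f_{D_1}=h+h'f_D$ with $\nu_E(h)>\max\{N,\phi+\kappa\}$. The function $h'$ is a unit, since $\nu_E(f_{D_1})=N$. The set $\nu_C(I)$ contains all the integers greater than $\phi+\kappa$, so $h\in(I,f)=I$. This proves the equivalence.
\end{proof}

\section{The optimal bound for cusps}\label{sec:cusps}

In this section $C$ is a cusp, so that $N=nm$ and $K=n+m$. We take coordinates with $\nu_C(y)=m$, and $q=y$. Then $\nu_E$ is the weighted order with weights $n,m$ for $x,y$, and we denote by $\In(h)$ the weighted initial part of $h$. The free points of $E$ correspond to the binomials $y^n-cx^m$ with $c\in\CC^*$. If $\nu_E(h)=nm$ and $D\in\Curv(E)$, then $\nu_D(h)>nm$ exactly when $\In(h)$ is proportional to $\In(f_D)$.

Recall also that, for $D\in\Curv(E)$,
\begin{equation}\label{eq:zariski}
\lambda>n+m\qquad\text{for all }\lambda\in\Lambda_D\smallsetminus\Gamma.
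\end{equation}
Indeed, if $\lambda=\nu_D(P\,dx+Q\,dy)$, then $\nu_D(P)+n=\nu_D(Q)+m<\lambda$. Moreover, $Q$ is not a unit, because $m-n\notin\Gamma$.

The following lemma is proved in Appendix~\ref{ap:lemma}.

\begin{Lemma}\label{lem:sigma}
The least element $\sigma$ of $(\kappa_1+\Gamma)\cap(\kappa_2+\Gamma)$ is equal to $nm-\lambda_s$. One of the numbers $\sigma-\kappa_1$, $\sigma-\kappa_2$ is a positive multiple of $n$, and the other is a positive multiple of $m$.
\end{Lemma}

Accordingly, let $p_1,p_2$ be positive powers, one of $x$ and the other of $y$, such that $\nu_C(p_i)=\sigma-\kappa_i$.

\begin{Lemma}\label{lem:initial}
Let $\omega_s$ be any 1-form with $\nu_C(\omega_s)=\lambda_s$. For $i=1,2$ we have
$$\nu_E(J(\omega_s,\eta_i))=\lambda_s+\kappa_i,\qquad \nu_E(J(dx,\eta_i))=n+\kappa_i.$$
The initial parts of $J(\omega_s,p_1\eta_1)$ and $J(\omega_s,p_2\eta_2)$ are $x^m$ and $y^n$, up to order and non-zero constants. The initial parts of $J(dx,p_1\eta_1)$ and $J(dx,p_2\eta_2)$ are proportional.
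\end{Lemma}
\begin{proof}
The two equalities follow from \eqref{eq:shift} and Lemma~\ref{lem:basic}(ii), since $n+\kappa_i<\lambda_s+\kappa_i<nm$. Hence $\In J(\omega_s,p_i\eta_i)$ has degree $nm$. It is thus a linear combination of $x^m$ and $y^n$, and it is divisible by $p_i$. The last two initial parts have degree $\sigma+n<nm$, and there is only one monomial of this degree.
\end{proof}

\begin{Proposition}\label{prop:nocancel}
If $\omega=A\eta_1+B\eta_2$ defines a totally $E$-dicritical foliation with the total transversality property, then
$$\kappa_C(\omega)=\min\{\nu_E(A)+\kappa_1,\ \nu_E(B)+\kappa_2\}.$$
\end{Proposition}
\begin{proof}
Let $\eta$ be either $dx$ or $\omega_s$. In both cases $\eta$ has the same value on all the curves of the family. So $\nu_E(J(\eta,\omega))=\nu_C(\eta)+\kappa_C(\omega)$, by \eqref{eq:noether} and \eqref{eq:shift}. On the other hand,
$$J(\eta,\omega)=A\,J(\eta,\eta_1)+B\,J(\eta,\eta_2).$$
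By Lemma~\ref{lem:initial}, $\kappa_C(\omega)$ is at least the minimum in the statement. If it were greater, the initial parts in this sum would cancel for both choices of $\eta$. We would get
$$\frac{\In J(dx,\eta_1)}{\In J(dx,\eta_2)}=-\frac{\In B}{\In A}=\frac{\In J(\omega_s,\eta_1)}{\In J(\omega_s,\eta_2)}.$$
After multiplication by $p_1/p_2$, the left-hand side is constant and the right-hand side is not, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
We prove the formulas in terms of $\phi$ and $\lambda_s$. Their translation into critical values is given in Remark~\ref{rm:dictionary}.

(a) The hypothesis means that $\kappa_1+K<\kappa_2$. By Lemma~\ref{lem:sigma}, we have $\lambda_s<N-\kappa_2=\psi+K<\phi$. So \eqref{eq:bound} gives $T(C)\geq N+K-\phi$.

Consider now $\omega=xy\,\eta_1+\eta_2$. Its order along $C$ is $\kappa_1+K$, and
$$\kappa_1+K<\kappa_2\leq\sigma-n\leq nm-m-n.$$
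By Lemmas~\ref{lem:saito}(iii) and~\ref{lem:dicritical}, it defines a totally $E$-dicritical foliation $\FF$ with $b(\FF)=\phi$. By Proposition~\ref{prop:generator}(i), we have $\phi\in\Lambda_D$ for all $D\neq C$ in $\Curv_E(\FF)$. Thus $\FF$ is not $\Lambda$-constant, and $T(C)=N+K-\phi$.

\medskip
(b) Let $\FF$ have the total transversality property. With the notation of Proposition~\ref{prop:gain}, Proposition~\ref{prop:nocancel} gives $\kappa\leq e+\kappa_2$. Hence
$$b+e\geq N-\kappa_2=\psi+K>\phi,$$
and $\FF$ is $\Lambda$-constant. By Theorem~\ref{th:1}(b), it follows that $T(C)\geq N+K-\lambda_s$.

If $s=0$, then $\Lambda_C=\Gamma\smallsetminus\{0\}$, so $\phi=N-K$ and $\psi=0$. The hypothesis says that all the gaps of $\Gamma$ are smaller than $n+m$. By \eqref{eq:zariski}, all the curves in $\Curv(E)$ have the same semimodule, and $T(C)=\infty$.

Assume that $s\geq1$, and put $\omega=p_1\eta_1+c\,p_2\eta_2$ with $c\in\CC^*$. By Lemma~\ref{lem:initial}, the initial part $H$ of $J(\omega_s,\omega)$ is a linear combination of $x^m$ and $y^n$ with both coefficients non-zero. Choose $c$ so that $H$ is not proportional to $\In(f)$. Then $\kappa_C(\omega)=nm-\lambda_s=\sigma$, and $\sigma<nm-n-m$ by \eqref{eq:zariski}. By Lemmas~\ref{lem:saito}(iii) and~\ref{lem:dicritical}, $\omega$ defines a totally $E$-dicritical foliation $\FF$ with $b(\FF)=\lambda_s$. By Lemma~\ref{lem:basic}(ii), we have $\nu_E(J(\omega_i,\omega))=\lambda_i+\sigma$ for all $i\leq s$.

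We claim that every element of $I(\omega)$ of divisorial value $nm$ has initial part proportional to $H$. Otherwise, a linear combination of such an element and $J(\omega_s,\omega)$ would give a form $\eta$ with $\In J(\eta,\omega)=\In(f)$. Then $\nu_C(\eta)>\lambda_s$. Write $\eta$ as in \eqref{eq:expansion}, with $L>nm$. Each term $h\omega_i$ of $\eta'$ satisfies
$$\nu_E(J(h\omega_i,\omega))=\nu_C(h\omega_i)+\sigma>nm.$$
Moreover, $J(\theta,\omega)\in f\cdot(p_1,p_2)$ and $J(\eta'',\omega)\in\mm^L$. Hence $\nu_E(J(\eta,\omega))>nm$, a contradiction.

Let $D\in\Curv_E(\FF)$ be the curve such that $\In(f_D)$ is proportional to $H$. An element $h\in I(\omega)$ with $\nu_D(h)=nm$ would have $\nu_E(h)=nm$, and the claim would give $\nu_D(h)>nm$. So there is no such element, and $\lambda_s\notin\Lambda_D$ by \eqref{eq:ideal}. Thus $\FF$ is not $\Lambda$-constant, and $T(C)=N+K-\lambda_s$.
\end{proof}

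\begin{Remark}\label{rm:dictionary}
The critical values used in \cite{CGS} satisfy
$$t_{s+1}=nm-\phi,\qquad \tilde t_{s+1}=nm-\psi,\qquad t_{s+1}+\tilde t_{s+1}-t_s=nm+n+m-\lambda_s.$$
Indeed, by \cite[Theorem 4.2]{CCS26} the module $\Omega^1(C)$ has a basis with divisorial values $t_{s+1}<\tilde t_{s+1}\leq nm$. In some order, these values are $t_s+n\ell$ and $t_s+m\ell'$, with $1\leq\ell<m$ and $1\leq\ell'<n$. Moreover, $n\ell+m\ell'<nm$ by \cite[Appendix A]{CGS}. Since $\nu_E(P\,dx+Q\,dy)=\min\{\nu_E(xP),\nu_E(yQ)\}$ for a cusp, Lemma~\ref{lem:basic}(ii) shows that the orders of this basis along $C$ are $t_{s+1}-K$ and $\tilde t_{s+1}-K$. Their difference is not in $\Gamma$, so they are $\kappa_1$ and $\kappa_2$. It follows that $\sigma=t_s+n\ell+m\ell'-K$, which gives the third equality.
\end{Remark}

\begin{Example}\label{ex:twice}
Let $r\geq3$, and let $C$ be the cusp $(t^{2r},\,t^{2r+1}+t^{3r+1})$. Here $n=2r$, $m=2r+1$ and
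$$\lambda_1=\nu_C(nx\,dy-my\,dx)=5r+1=nm-(r-1)(n+m).$$
The greatest gap of $\Gamma\cup(\lambda_1+\Gamma)$ is $nm-n-m-(r-1)n$. By Delorme's theorem \cite{Del}, a further element of the basis would exceed $\min(\Gamma\cap(\lambda_1+\Gamma))=nm-(r-1)m$, which is larger than that gap. Hence $s=1$. Lemma~\ref{lem:duality} gives $\kappa_1=(r-1)n$ and $\kappa_2=(r-1)m$, so $\phi-\psi=r-1$. By Theorem~\ref{th:2}(b),
$$T(C)=4r^2+r,$$
while the bound \eqref{eq:CGS} is $2r^2+6r+2$.
\end{Example}

\section{Branches with several Puiseux pairs}\label{sec:several}

We now prove Theorem~\ref{th:3}. In both constructions $k=n_g$ is a large integer, $N$ grows like $k^2$, and $O(k)$ denotes a quantity bounded in absolute value by a constant multiple of $k$.

\subsection{Branches which attain the general bound}
Fix $g\geq2$ and a branch $S$ with $g-1$ Puiseux pairs, odd multiplicity $n\geq3$ and semigroup $\langle v_0,\dots,v_{g-1}\rangle$. Let $q\in\CC\{x\}[y]$ be its Weierstrass polynomial, of degree $n$, and put $w=\nu_S(q_y)$. Let $k$ be a large power of $2$, and put $a=kv_{g-1}+1$ and $l=k/2-2$.

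Consider the curves $q^k=cx^a$ with $c\in\CC^*$. The last characteristic exponent of $S$ is $\gcd(v_0,\dots,v_{g-2})v_{g-1}-w$, which is smaller than $an/k-w$. So the Newton--Puiseux method gives a solution
$$x=t^{nk},\qquad y=y_S(t^k)+c't^{an-kw}+\cdots,\qquad c'\neq0,$$
where $(\tau^n,y_S(\tau))$ parametrizes $S$. The exponent $an-kw$ is odd and $q^k-cx^a$ has multiplicity $nk$. Hence these curves are branches with $g$ Puiseux pairs, and they belong to $\Curv(E)$ for a common divisor $E$. We have
$$\bar\beta_i=kv_i\ \ (i<g),\qquad \bar\beta_g=an,\qquad N=ank,\qquad \nu_E(q_y)=kw,$$
and $q^k/x^a$ identifies the set of free points of $E$ with $\CC^*$.

We take $q_g=q$, and for $q_0=x,\dots,q_{g-1}$ the semiroots of $S$ obtained by truncation. Every monomial $h$ then satisfies $\nu_E(h)\leq k\,\nu_S(h)$, and its multiplicity at the origin is at least $\nu_E(h)/a$. Applying Lemma~\ref{lem:basic}(iii) with $f_D=q^k-x^a$, we obtain
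\begin{equation}\label{eq:ON}
\begin{gathered}
\OO_{\geq N}=\CC q^k\oplus\CC x^a\oplus\OO_{>N},\\
\OO_{>N}\subset\mm^{nk+1},\qquad \nu_S(h)>an\ \text{ for }h\in\OO_{>N}.
\end{gathered}
\end{equation}

Put $p=x^{a-1-w}q_y^{\,n-2}$ and $G=x^2-y^2q^{2l}$, and consider
$$\omega=xq\,(kx\,dq-aq\,dx)+p\,dx-ky^2q^{2l+1}dq=P\,dx+Q\,dy,$$
where
$$P=kqGq_x+p-axq^2,\qquad Q=kq_y\,qG.$$

\begin{Lemma}\label{lem:residue}
For $k$ large, $\omega$ is saturated, and there is $c_0\in\CC^*$ such that
$$I(\omega)\cap\OO_{\geq N}=\CC\,(q^k-c_0x^a)\oplus\OO_{>N}.$$
\end{Lemma}
\begin{proof}
The curve $Q=0$ consists of the polar $q_y=0$, the branch $S$ and the two smooth branches $Z_\pm=\{x=\pm yq^l\}$. We examine them in turn.

On a branch $Z$ of the polar, neither $x$ nor $q$ vanishes identically, and $p=0$. We have $xq_x=x\,dq/dx=\rho_Zq(1+\cdots)$, where $\rho_Z=\nu_Z(q)/\nu_Z(x)$. For $k$ large we get $G=x^2(1+\cdots)$ and $k\rho_Z\neq a$, so that $P=(k\rho_Z-a)xq^2(1+\cdots)$. Thus the colength of the ideal $(q_y,qGP)$ is finite and independent of $k$. For $k$ large, this ideal contains $\mm^{nk}$, and hence $\OO_{\geq N}$.

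On $S$ we have $PQ_y=kx^{a+1-w}q_y^{\,n}$, which has order $an+n$. So $dx/(PQ_y)$ has a pole of order exactly $an+1$.

On $Z_\pm$ we use $y$ as a parameter. We have $x=\pm y^{1+nl}+\cdots$, $q=y^n+\cdots$ and $q_y=ny^{n-1}+\cdots$. Moreover, $P=-axq^2(1+\cdots)$ and $Q_x=2kxqq_y(1+\cdots)$. So, on both branches,
$$PQ_x=-2ank\,y^{nk+1}+\cdots.$$

In particular, $P$ and $Q$ are coprime. Let $R(h)$ be the Grothendieck residue of $h\,dx\wedge dy$ with respect to $(Q,P)$. By local duality \cite[Chapter 5]{GH}, we have $h\in I(\omega)$ if and only if $R(h\OO)=0$. Given $h\in\OO_{\geq N}$, write $h=h_1q_y+h_2qGP$. By the transformation law, $R(h)$ is the residue of $h_1\,dx\wedge dy$ with respect to $(kqG,P)$. The latter is a sum of residues on the branches of the reduced curve $qG=0$, where $h_1=h/q_y$. Therefore
$$R(h)=-\Res_S\frac{h\,dx}{PQ_y}+\Res_{Z_+}\frac{h\,dy}{PQ_x}+\Res_{Z_-}\frac{h\,dy}{PQ_x}.$$

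By \eqref{eq:ON}, the three terms vanish if $h\in\OO_{>N}$. For $h=x^a$, the first term is non-zero and the others vanish. For $h=q^k$, the first term vanishes and each of the others is $-1/(2ank)$. Since $\mm\,\OO_{\geq N}\subset\OO_{>N}$, the ideal $I(\omega)\cap\OO_{\geq N}$ is the kernel of $R$ on $\OO_{\geq N}$. The lemma follows, with $c_0=R(q^k)/R(x^a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}(a)]
We have $\nu_E(J(dx,\omega))=\nu_E(Q)=\kappa+\beta_0$, with $\kappa=kw+an+nk=O(k)$. Since $\zeta=n(kx\,dq-aq\,dx)$, the function $J(\zeta,\omega)$ lies in the ideal $(x^{a-1-w},q^{2l+1})$. So its divisorial value is at least $N-O(k)$. By Lemma~\ref{lem:dicritical}, for $k$ large $\omega$ defines a totally $E$-dicritical foliation $\FF$, with $b(\FF)=N-\kappa$.

Let $C\in\Curv_E(\FF)$ be the curve through the point $q^k/x^a=c_0$. By Lemmas~\ref{lem:residue} and~\ref{lem:basic}(ii), the set $\nu_C(I(\omega))$ contains every integer greater than $N$ and does not contain $N$. On the other hand, $N\in\nu_D(I(\omega))$ for all the other $D\in\Curv_E(\FF)$. By \eqref{eq:ideal}, we have $\phi=b(\FF)$ and $\FF$ is not $\Lambda$-constant. Hence $T(C)\leq N+K-\phi$.

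It remains to show that $\lambda_s<\phi$. Lemma~\ref{lem:residue} gives $f\in I(\omega)$. So $\kappa_2\geq\kappa=\kappa_1+K$, by Lemma~\ref{lem:saito}(ii). Suppose that $\lambda_s>\phi$, and put $j=N-K-\lambda_s$, so that $j<\kappa_1$. Neither $\lambda_s-\beta_0$ nor $\lambda_s-\beta_1$ is in $\Lambda_C$, so $j+\beta_0$ and $j+\beta_1$ belong to $\Delta$. Both are smaller than $\kappa_1+\beta_1<\kappa_2$. Hence $j+\beta_0-\kappa_1$ and $j+\beta_1-\kappa_1$ are elements of $\Gamma$ smaller than $\beta_1$, and so they are multiples of $\beta_0$. Then $\beta_0$ divides $\beta_1$, which is false.
\end{proof}

\subsection{Two branches with the same semimodule}
Let $k$ be a large odd integer, let $\alpha\in\{0,1\}$, and put
$$q=y^5-x^7+\alpha x^3y^3.$$
For $c\in\CC^*$, consider the branch $C_c$ given by $x=t^{5k}$, $y=t^{7k}w(t)$, where
\begin{equation}\label{eq:w}
w^5-1+\alpha t^kw^3=c\,t^4,\qquad w(0)=1.
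\end{equation}
Let $f_c$ be its Weierstrass polynomial. On $C_c$ we have $q=ct^{35k+4}$. The characteristic exponents are $5k$, $7k$, $7k+4$, so that
$$\Gamma=\langle5k,7k,35k+4\rangle,\qquad N=k(35k+4),\qquad K=12k+4.$$
The branch $C=C^\alpha$ of Theorem~\ref{th:3}(b) is the one with $c=1$, and $f=f_1$. We shall prove that
\begin{equation}\label{eq:goal}
T(C^1)\leq57k+4<T(C^0).
\end{equation}

Denote by $\wt$ the weighted order with $\wt(x)=5$ and $\wt(y)=7$. We use a standard property of weighted complete intersections. If two germs have coprime weighted initial parts, of degrees $d_1$ and $d_2$, then these initial parts generate the initial ideal of the ideal of the two germs. The latter ideal contains every $h$ with $\wt(h)>d_1+d_2-12$.

\begin{Lemma}\label{lem:same}
For $k$ large, $\Lambda_{C^0}=\Lambda_{C^1}$. For both curves,
$$\kappa_1=28k,\qquad \kappa_2\geq N-O(k),\qquad \lambda_s=O(k).$$
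We can take $\eta_1=\zeta=5kx\,dq-(35k+4)q\,dx$, and then $\Curv_E(\FF_1)$ consists of the curves $C_c$. The set $\nu_C(I(\zeta))$ contains all the elements of $\Gamma$ which are at least $57k$.
\end{Lemma}
\begin{proof}
The coefficients of $\zeta$ have weighted initial parts $4x^7-(35k+4)y^5$ and $25kxy^4$. These are coprime, of degrees $35$ and $33$. Hence the initial ideal of $I(\zeta)$ does not depend on $\alpha$, and $I(\zeta)$ contains all $h$ with $\wt(h)\geq57$.

We always have $\nu_C(h)\geq k\wt(h)$. If $\wt(h)\leq56$, then $\nu_C(h)=k\wt(h)+4\varepsilon$, where $\varepsilon\in\{0,1\}$ is the multiplicity of $y^5-x^7$ as a factor of the initial part of $h$. It follows that $V=\nu_C(I(\zeta))$ does not depend on $\alpha$, and that it contains all the elements of $\Gamma$ which are at least $57k$.

The curves $C_c$ are invariant by $\zeta=0$, and $\kappa_C(\zeta)=\nu_C(q_y)=28k$. By \eqref{eq:shift}, $\Lambda_C=V-28k$ does not depend on $\alpha$. The greatest integer outside $V$ is $N-K$, so $\kappa_1=28k$ and we can take $\eta_1=\zeta$. Every free point of $E$ lies on the strict transform of some $C_c$, which gives the description of $\Curv_E(\FF_1)$.

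By \eqref{eq:classical}, the integer $\psi+28k$ belongs to $\Gamma\smallsetminus V$. So $\psi<29k$, which gives the estimate for $\kappa_2$. Finally, the minimal generators of $V$ are smaller than $57k+\bar\beta_2$.
\end{proof}

\begin{Lemma}\label{lem:test}
Let $k$ be large, and let $\omega=A\zeta+B\eta_2$ define a totally $E$-dicritical foliation $\FF$ with $\nu_E(\omega)\leq57k+4$. Then $\wt(A)\leq17$. If $A$ is a unit or $B\in\mm$, then $\FF$ is $\Lambda$-constant. Otherwise, $\FF$ is $\Lambda$-constant if and only if $f_c\in(A,f)$ for all $c\in\CC^*$.
\end{Lemma}
\begin{proof}
The order $\kappa$ of $\omega$ is at most $45k$, which is smaller than $\kappa_2$. So $\nu_C(A)=\kappa-28k\leq17k$, and $\wt(A)\leq17$. We have
$$b(\FF)=\phi+K-\nu_C(A)=N-O(k).$$
By Theorem~\ref{th:1}(b), $\FF$ has the total transversality property. If $A$ is a unit, then $b(\FF)>\phi$. If $A,B\in\mm$, then $e\geq5k$, and $b(\FF)+e\geq\phi+4$. In both cases Proposition~\ref{prop:gain} applies.

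Let $B$ be a unit. By Proposition~\ref{prop:generator}(iii), $\FF$ is $\Lambda$-constant if and only if $f_c\in I(\omega)$ for all $c$. This can be checked in $\OO_C$, because $f\in I(\omega)$. On $C$ we have $X_\omega=(A+\xi)X_\zeta$, where $\xi$ is a series of order $\kappa_2-\kappa_1\geq N-O(k)$. So
$$I(\omega)\OO_C=(A+\xi)\,I(\zeta)\OO_C.$$
The series $f_c/(A+\xi)$ has order at least $N-17k\geq57k$. By Lemma~\ref{lem:same}, it lies in $I(\zeta)\OO_C$ if and only if it lies in $\OO_C$. It differs from $f_c/A$ by a series of order at least $2N-O(k)>c(\Gamma)$, and such a series belongs to $\OO_C$. The condition is therefore $f_c/A\in\OO_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}(b)]
By Lemma~\ref{lem:same}, it is enough to prove \eqref{eq:goal}.

\medskip
\noindent{\bf Case $\alpha=0$.} Here $y=t^{7k}(1+ct^4)^{1/5}$. Give weight $1/k$ to $t$ and weight $-4/k$ to $c$. Then $f_c$ is homogeneous of weight $35k$ as a series in $x,y,c$. Since $k$ is odd, we get
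$$f_c=(y^5-x^7)^k+c^kF_1+c^{2k}F_2+\cdots,$$
where $F_j(x,y)$ is weighted homogeneous of degree $35k+4j$.

Let $A\in\mm$ with $\wt(A)\leq17$. Its initial part is a single term in $x,y$, so it is coprime to $y^5-x^7$. Hence $(A,f)$ contains all $h$ with $\wt(h)>35k+\wt(A)-12$. If $\wt(A)\leq15$, this gives $f_c-f\in(A,f)$.

No term $x^iy^j$ has degree $16$ or $18$. So in the remaining case we have, up to a constant, $A=x^2y+A'$ with $\wt(A')\geq19$, and $(A,f)$ contains all $h$ with $\wt(h)\geq35k+6$. If $5i+7j=35k+4$, then $i\equiv5\pmod7$ and $j\equiv2\pmod5$. Thus $F_1=x^2yF'$ for a polynomial $F'$, and
$$F_1=AF'-A'F',\qquad \wt(A'F')\geq35k+6.$$
Again $f_c-f\in(A,f)$. By Lemma~\ref{lem:test}, $T(C^0)>57k+4$.

\medskip
\noindent{\bf Case $\alpha=1$.} The form $x^2y\,\zeta+\eta_2$ has order $45k$ along $C$. By Lemmas~\ref{lem:saito}(iii) and~\ref{lem:dicritical}, it defines a totally $E$-dicritical foliation with divisorial value $57k+4$. Suppose that this foliation is $\Lambda$-constant. By Lemma~\ref{lem:test}, for each $c$ we can write $f_c=h_1f+h_2x^2y$.

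The roots of $f_c$ have order $7/5$ in $x$, so $f_c\equiv y^{5k}\equiv f\pmod{x^2}$. Hence $h_1\equiv1\pmod{x^2}$, and
\begin{equation}\label{eq:ratio}
f_c(x,0)/f(x,0)\equiv1\pmod{x^2}.
\end{equation}
On the other hand, the product of the roots gives
$$f_c(x,0)=-x^{7k}\exp\Big(\sum_{\epsilon^{5k}=1}\log w(\epsilon t)\Big)=-x^{7k}\big(1+5k\,\ell(c)\,x+\cdots\big),$$
where $\ell(c)$ is the coefficient of $t^{5k}$ in $\log w$.

By \eqref{eq:w}, $\log w$ is a power series in $u=t^k$ and $v=ct^4$. As $k$ is odd, only the terms $u^5$ and $uv^k$ contribute to $\ell(c)$. Differentiating $w^5-1+uw^3=v$, we find
$$\frac{\partial\log w}{\partial u}\Big|_{u=0}=-\frac15(1+v)^{-2/5}.$$
Therefore
$$\ell(c)-\ell(1)=-\frac15\binom{-2/5}{k}(c^k-1).$$
This is non-zero when $c^k\neq1$, in contradiction with \eqref{eq:ratio}. Hence $T(C^1)\leq57k+4$.
\end{proof}

\appendix

\section{A property of the orders along a cusp}\label{ap:lemma}

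We prove Lemma~\ref{lem:sigma}. Here $\Gamma=\langle n,m\rangle$.

Put $\gamma_i=\sigma-\kappa_i$ for $i=1,2$. These are non-zero elements of $\Gamma$, because $\kappa_2>\kappa_1$ and $\kappa_2\notin\kappa_1+\Gamma$. So each of them stays in $\Gamma$ after subtracting $n$ or $m$. By the minimality of $\sigma$, the same generator cannot be subtracted from both. Hence only $n$ can be subtracted from one of them, and only $m$ from the other. The first is then a multiple of $n$ and the second a multiple of $m$. We also see that $\sigma-n$ and $\sigma-m$ belong to $\Delta$, and that $\sigma-n-m$ lies in neither of the sets $\kappa_i+\Gamma$.

The order of $A\eta_1+B\eta_2$ along $C$ is the smaller of $\nu_C(A)+\kappa_1$ and $\nu_C(B)+\kappa_2$, unless these numbers are equal, in which case it is at least $\sigma$. Thus every element of $\Delta$ smaller than $\sigma$ lies in $\kappa_1+\Gamma$ or in $\kappa_2+\Gamma$.

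By Lemma~\ref{lem:duality}, an integer $nm-k$ belongs to the basis of $\Lambda_C$ if and only if
\begin{equation}\label{eq:basis}
k-n\in\Delta,\qquad k-m\in\Delta,\qquad k-n-m\notin\Delta.
\end{equation}
The two preceding paragraphs show that $k=\sigma$ satisfies \eqref{eq:basis}.

Suppose that some $k<\sigma$ also satisfies it. Then $k-n$ and $k-m$ lie in the same set $\kappa_i+\Gamma$, since otherwise $k$ would lie in both. Put $j=nm+\kappa_i-k$. By the symmetry in \eqref{eq:classical}, we get $j\in\Gamma$, $j-n\notin\Gamma$ and $j-m\notin\Gamma$. So $j=0$, and $nm-k=-\kappa_i\leq0$. This is impossible for an element of $\Lambda_C$. Hence $\sigma$ is the least solution of \eqref{eq:basis}, that is, $\sigma=nm-\lambda_s$. \qed

\end{document}
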